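\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Spaces $C_p(X,E)$ with complemented copies of $c_0$]{A characterisation of the spaces $C_p(X,E)$ containing complemented copies of $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Tychonoff space $X$ and every locally convex space $E$ we characterise when $C_p(X,E)$ contains a complemented copy of $(c_0)_p$, the space $c_0$ with the pointwise topology, and when it has the Josefson--Nissenzweig property. This gives the exact hypotheses, on $E$ and on $X$, in a theorem of Bargetz, K\k{a}kol and Sobota, and settles three of their problems. For Fr\'echet spaces and their weak topologies the criterion reduces to familiar properties. For instance, if $E$ is a Banach space, then $C_p(\beta\omega,E_w)$ contains a complemented copy of $(c_0)_p$ if and only if $E$ is not Asplund. We also show that in general, even for barrelled $E$, the criterion does not split in this way into separate conditions on $X$ and $E$.
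\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Tychonoff space and $E$ a locally convex space. We write $C_p(X,E)$ for the subspace of the product $E^X$ formed by the continuous functions, $C_p(X)$ for $C_p(X,\R)$, and $E_w$ for $E$ with its weak topology. The null sequences form a subspace of $\R^\omega$, which is denoted by $(c_0)_p$.

Cembranos \cite{Cem} and Freniche \cite{Fre} proved that $c_0$ is complemented in the Banach space $C(K,E)$ whenever $K$ is an infinite compact space and $E$ an infinite-dimensional Banach space. Doma\'nski and Drewnowski \cite{DD} carried this over to Fr\'echet spaces. For the pointwise topology, the scalar case was settled by Banakh, K\k{a}kol and \'Sliwa \cite{BKS}: $(c_0)_p$ is complemented in $C_p(X)$ exactly when $C_p(X)$ has the Josefson--Nissenzweig property (the JNP, see Section \ref{sec:prel}). The vector-valued case was taken up by Bargetz, K\k{a}kol and Sobota, who obtained the following results \cite[Theorems 6.2, 7.2 and 5.2]{BKSo}.

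\begin{theorem}[Bargetz--K\k{a}kol--Sobota]\label{thm:old}
Let $X$ and $Y$ be infinite Tychonoff spaces.
\begin{enumerate}[(a)]
\item If $X$ has an infinite compact subset and $E$ is barrelled and has the JNP, then $C_p(X,E)$ contains a complemented copy of $(c_0)_p$.
\item If $X$ has an infinite compact subset and $\ell_1$ embeds into $E$, then $C_p(X,E_w)$ contains such a copy.
\item $C_p(X,C_p(Y))$ contains such a copy if and only if $C_p(X)$ or $C_p(Y)$ does.
\end{enumerate}
\end{theorem}

The scalar theory has been developed considerably, see \cite{KMSZ,KS,KSZfm,KSZproc,MSZ}, but we know of no improvement of Theorem \ref{thm:old}. Here we answer the general question $(*)$ of \cite{BKSo}, namely for which $X$ and $E$ the space $(c_0)_p$ is complemented in $C_p(X,E)$, with no assumption on either space.

Our main result, Theorem \ref{thm:main}, states that \emph{$C_p(X,E)$ contains a complemented copy of $(c_0)_p$ if and only if $C_p(X)$ does, or $E$ does, or there are pairwise disjoint finite sets $F_n\subseteq X$, functionals $u_x\in E'$ and a bounded set $B\subseteq E$ such that}
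\begin{equation}\label{eq:intro}
\sum_{x\in F_n}\sup_{b\in B}|u_x(b)|=1\quad\text{\emph{and}}\quad\sum_{x\in F_n}|u_x(f(x))|\to0\ \text{ \emph{for every} }f\in C_p(X,E).
\end{equation}
The same trichotomy characterises the JNP of $C_p(X,E)$, which answers \cite[Problem 4.9]{BKSo}.

This leads to the optimal form of Theorem \ref{thm:old}(a) in each variable. The conclusion holds for all $X$ with an infinite compact subset if and only if $E$ contains a complemented copy of $(c_0)_p$ or has a Ces\`aro version of the JNP (Theorem \ref{thm:cesaro}). Even among barrelled spaces this is strictly weaker than the JNP (Theorem \ref{thm:noJNP}). If $E$ is barrelled and has the JNP, then the conclusion holds if and only if $X$ has an infinite functionally bounded subset (Theorem \ref{thm:barrelled}).

For Fr\'echet spaces the answer is explicit (Corollary \ref{cor:frechet} and Theorem \ref{thm:weak}). In particular, for a Banach space $E$, \emph{the space $C_p(X,E_w)$ contains a complemented copy of $(c_0)_p$ if and only if $C_p(X)$ does, or $X$ has an infinite functionally bounded subset and $E$ is not Asplund.} So the dividing line in Theorem \ref{thm:old}(b) is the Asplund property and not the containment of $\ell_1$.

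Section \ref{sec:examples} contains negative answers to \cite[Problems 4.8 and 6.10]{BKSo}. There we also show that \eqref{eq:intro} cannot in general be replaced by the conjunction of a property of $X$ and a property of $E$ (Corollary \ref{cor:nosplit}).

\section{Preliminaries}\label{sec:prel}

Throughout, $X$ is a non-empty Tychonoff space and $E$ is a non-zero real Hausdorff locally convex space with dual $E'$. For $u\in E'$ and a bounded set $B\subseteq E$ let $\|u\|_B=\sup_{b\in B}|u(b)|$. The unit vectors of sequence spaces are denoted by $e_n$. The space $E$ \emph{contains a complemented copy of $(c_0)_p$} if there are continuous linear maps $J\colon(c_0)_p\to E$ and $P\colon E\to(c_0)_p$ with $PJ=\id$. We identify the vectors of $E$ with constant functions. Both $E$ and $C_p(X)$ are isomorphic to complemented subspaces of $C_p(X,E)$.

A subset of $E$ is \emph{barrel-bounded} if every barrel absorbs it. As in \cite{BG}, $E$ has \emph{the JNP} if some weak$^*$ null sequence in $E'$ fails to converge to $0$ uniformly on some barrel-bounded set. Equivalently, there are a weak$^*$ null sequence $(u_n)$ and a barrel-bounded sequence $(y_n)$ with $u_n(y_n)=1$. Continuous linear maps preserve barrel-boundedness, so the JNP passes from a complemented subspace to the whole space. Every barrel in $(c_0)_p$ is a barrel in the Banach space $c_0$. Hence $(e_n)$ is barrel-bounded in $(c_0)_p$, and $(c_0)_p$ has the JNP.

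A set $A\subseteq X$ is \emph{functionally bounded} if each continuous real function on $X$ is bounded on $A$. Continuous maps preserve this property. We need the following facts about the scalar case.

\begin{theorem}[\cite{BG,BKS}]\label{thm:scalar}
The following are equivalent:
\begin{enumerate}
\item $C_p(X)$ has the JNP;
\item $C_p(X)$ contains a complemented copy of $(c_0)_p$;
\item there are finitely supported signed measures $\nu_n$ on $X$, each of total variation $1$, such that $\nu_n(g)\to0$ for all $g\in C_p(X)$.
\end{enumerate}
These conditions imply that $X$ has an infinite functionally bounded subset.
\end{theorem}

The conditions fail if $X$ is compact and $C(X)$ is a Grothendieck space \cite{KSZfm}, in particular for $X=\beta\omega$.

A functionally bounded subset of a metric space is relatively compact. Applying this to the normed spaces associated with the continuous seminorms, we see that functionally bounded subsets of $E$ are precompact. If $Y$ is a Banach space, then functionally bounded subsets of $Y_w$ are relatively weakly compact. Indeed, $Y_w$ is a closed subspace of $C_p(L)$, where $L$ is the weak$^*$ compact dual ball, and functionally bounded subsets of $C_p(L)$ are relatively compact \cite[Theorem III.4.1]{Arh}.

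By the Hahn--Banach theorem each $\varphi\in C_p(X,E)'$ extends to $E^X$. It therefore has the form $\varphi(f)=\sum_{x\in X}\varphi^x(f(x))$, where the functionals $\varphi^x\in E'$ are uniquely determined and the set $\supp(\varphi)=\{x\colon\varphi^x\neq0\}$ is finite. We write $\varphi=\sum_x\delta_x\otimes\varphi^x$ and put
\[
\varphi\restriction A=\sum_{x\in A}\delta_x\otimes\varphi^x,\qquad|\varphi|(f)=\sum_x|\varphi^x(f(x))|,\qquad\|\varphi\|_B=\sum_x\|\varphi^x\|_B
\]
for $A\subseteq X$, $f\in C_p(X,E)$ and bounded $B\subseteq E$.

\section{Absolute JN-sequences}\label{sec:abs}

A sequence $(\varphi_n)_{n\in\omega}$ in $C_p(X,E)'$ will be called \emph{an absolute JN-sequence for $(X,E)$} if
\begin{itemize}
\item the sets $\supp(\varphi_n)$ are pairwise disjoint;
\item $|\varphi_n|(f)\to0$ for every $f\in C_p(X,E)$;
\item there is a bounded set $B\subseteq E$ with $\|\varphi_n\|_B=1$ for all $n$.
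\end{itemize}
This is condition \eqref{eq:intro}. Only countably many functionals $\varphi_n^x$ are involved, so we may and do take $B$ countable and symmetric.

\begin{lemma}\label{lem:bounded}
Let $(\varphi_n)$ be a sequence in $C_p(X,E)'$ such that $|\varphi_n|(f)\to0$ for every $f\in C_p(X,E)$. Then $S=\bigcup_n\supp(\varphi_n)$ is functionally bounded. In particular, if $(X,E)$ admits an absolute JN-sequence, then $X$ has an infinite functionally bounded subset.
\end{lemma}

\begin{proof}
Suppose that a continuous function $g\geq0$ is unbounded on $S$. There are $n_0<n_1<\cdots$ and $x_k\in\supp(\varphi_{n_k})$ with $g(x_{k+1})>g(x_k)+2$. Pick $y_k\in E$ with $\varphi_{n_k}^{x_k}(y_k)=1$ and let
\[
f(t)=\sum_k\max\{0,1-|g(t)-g(x_k)|\}\,y_k .
\]
The sum is locally finite, so $f$ is continuous. Since $f(x_k)=y_k$, we get $|\varphi_{n_k}|(f)\geq1$ for all $k$, a contradiction.
\end{proof}

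We call an absolute JN-sequence \emph{separated} if the points $x$ of $S=\bigcup_n\supp(\varphi_n)$ have pairwise disjoint open neighbourhoods $U_x$. In this case we fix continuous functions $g_x\colon X\to[0,1]$ which vanish off $U_x$ and satisfy $g_x(x)=1$. If the family $(y_x)_{x\in S}$ is a null sequence in $E$, then
\begin{equation}\label{eq:glue}
f=\sum_{x\in S}g_x\,y_x\ \text{ belongs to }C_p(X,E),\ \text{ and }f(x)=y_x\text{ for }x\in S.
\end{equation}
Indeed, at most one term is non-zero at any point of $X$, so $f$ takes values in $E$ and the series converges uniformly.

The next lemma is a counterpart of the scalar result \cite[Theorem 1.2]{MSZ}. It is easier, because absolute convergence is preserved when supports are shrunk.

\begin{lemma}\label{lem:separated}
If $(X,E)$ admits an absolute JN-sequence, then it admits a separated one.
\end{lemma}

\begin{proof}
Let $(\varphi_n)$ and $B$ be as in the definition. The probability measures $\lambda_n=\sum_x\|\varphi_n^x\|_B\,\delta_x$ on $\beta X$ have disjoint finite supports. They are thus equivalent to the unit vector basis of $\ell_1$, and do not form a relatively weakly compact subset of $C(\beta X)'$. By the Dieudonn\'e--Grothendieck criterion \cite[Chapter VII]{Die}, there are $\delta>0$, pairwise disjoint open sets $V_k\subseteq\beta X$ and indices $n_k$ with $\lambda_{n_k}(V_k)\geq\delta$ for all $k\in\omega$. No index occurs more than $1/\delta$ times, so we may assume that $(n_k)$ is strictly increasing. The functionals
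\[
\psi_k=\big(\varphi_{n_k}\restriction(V_k\cap X)\big)\big/\lambda_{n_k}(V_k)
\]
form an absolute JN-sequence. It is separated because $\supp(\psi_k)$ is a finite subset of $V_k$.
\end{proof}

The operators in the following proof are block versions of those used in \cite{DD} and \cite{BKSo}.

\begin{proposition}\label{prop:suff}
If $(X,E)$ admits an absolute JN-sequence, then $C_p(X,E)$ contains a complemented copy of $(c_0)_p$.
\end{proposition}

\begin{proof}
Take a separated absolute JN-sequence $(\varphi_n)$ with its set $B$, and put $F_n=\supp(\varphi_n)$. Choose $b_x\in B$, $x\in F_n$, so that $s_n=\sum_{x\in F_n}\varphi_n^x(b_x)\geq1/2$. For $a\in c_0$ and $f\in C_p(X,E)$ let
\[
Ja=\sum_n\sum_{x\in F_n}\frac{a(n)}{s_n}\,g_x\,b_x,\qquad Pf=(\varphi_n(f))_{n\in\omega}.
\]
Since $B$ is bounded, $Ja\in C_p(X,E)$ by \eqref{eq:glue}. For each $t\in X$ the value $(Ja)(t)$ depends on at most one coordinate of $a$, so $J\colon(c_0)_p\to C_p(X,E)$ is continuous. Clearly $P\colon C_p(X,E)\to(c_0)_p$ is continuous and $PJ=\id$.
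\end{proof}

We shall rule out absolute JN-sequences by means of the following criterion.

\begin{proposition}\label{prop:neg}
Assume that for every countable bounded set $B\subseteq E$ there are continuous seminorms $p_0\leq p_1\leq\cdots$ on $E$ such that
\begin{enumerate}[(i)]
\item $B$ is totally bounded with respect to each $p_k$;
\item every sequence in $B-B$ which tends to $0$ in each $p_k$ tends to $0$ in $E$.
\end{enumerate}
Then $(X,E)$ admits no absolute JN-sequence.
\end{proposition}

\begin{proof}
Suppose that $(\varphi_n)$ is a separated absolute JN-sequence with a countable set $B$, and let $(p_k)$ correspond to $B$. Let $N_k\subseteq B$ be a finite $2^{-k}$-net of $B$ for $p_k$. Testing on constant functions, we find $n_0<n_1<\cdots$ with $\sum_{c\in N_k}|\varphi_{n_k}|(c)\leq1/4$. For $x\in\supp(\varphi_{n_k})$ choose $b_x\in B$ and $c_x\in N_k$ such that
\[
|\varphi_{n_k}^x(b_x)|\geq\tfrac12\|\varphi_{n_k}^x\|_B\quad\text{and}\quad p_k(b_x-c_x)\leq2^{-k}.
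\]
By (ii) the vectors $b_x-c_x$ form a null sequence. So \eqref{eq:glue} gives $f\in C_p(X,E)$ with $f(x)=b_x-c_x$ for all these $x$. Then $|\varphi_{n_k}|(f)\geq\frac12-\frac14$ for every $k$, which is impossible.
\end{proof}

\section{Complemented copies of $(c_0)_p$ in $C_p(X,E)$}\label{sec:main}

The proof of the main theorem rests on the following dichotomy.

\begin{lemma}\label{lem:dichotomy}
Assume that $C_p(X)$ does not have the JNP. Let $(\varphi_n)$ be a weak$^*$ null sequence in $C_p(X,E)'$ and $(f_n)$ a barrel-bounded sequence in $C_p(X,E)$ with $\varphi_n(f_n)=1$ for all $n$. Then either $(X,E)$ admits an absolute JN-sequence, or there is $x\in X$ such that $(\varphi_n^x)_{n\in\omega}$ is weak$^*$ null in $E'$ and $\varphi_n^x(f_n(x))\not\to0$.
\end{lemma}

\begin{proof}
Fix $f\in C_p(X,E)$ and consider the scalar measures $\nu_n=\sum_x\varphi_n^x(f(x))\,\delta_x$. The total variation of $\nu_n$ is $|\varphi_n|(f)$, and $\nu_n(g)=\varphi_n(gf)\to0$ for every $g\in C_p(X)$. If the total variations did not tend to $0$, a normalised subsequence would satisfy Theorem \ref{thm:scalar}(3). Hence
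\begin{equation}\label{eq:abs}
|\varphi_n|(f)\to0\quad\text{for every }f\in C_p(X,E).
\end{equation}
Taking $f$ constant, we see that $(\varphi_n^x)_{n\in\omega}$ is weak$^*$ null for every $x\in X$.

By \eqref{eq:abs} and Lemma \ref{lem:bounded}, the set $S=\bigcup_n\supp(\varphi_n)$ is functionally bounded. So for each continuous seminorm $p$ on $E$ the closed absolutely convex set
\[
\{f\in C_p(X,E)\colon p(f(x))\leq1\text{ for all }x\in S\}
\]
is absorbing. Being a barrel, it absorbs $\{f_n\colon n\in\omega\}$. This shows that $B=\{f_n(x)\colon n\in\omega,\ x\in S\}$ is bounded in $E$.

Suppose that the second alternative fails, so that $\varphi_n^x(f_n(x))\to0$ for every $x\in X$. We can then choose $n_0<n_1<\cdots$ inductively so that
\[
\sum_{x\in D_k}|\varphi_{n_k}^x(f_{n_k}(x))|\leq\tfrac12,\qquad\text{where }D_k=\bigcup_{j<k}\supp(\varphi_{n_j}).
\]
The functionals $\psi_k=\varphi_{n_k}\restriction(X\setminus D_k)$ have pairwise disjoint supports, and $\|\psi_k\|_B\geq\psi_k(f_{n_k})\geq1/2$. By \eqref{eq:abs}, $(\psi_k/\|\psi_k\|_B)_{k\in\omega}$ is an absolute JN-sequence.
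\end{proof}

To exploit the second alternative we use a gliding hump argument.

\begin{lemma}\label{lem:factor}
Let $T\colon(c_0)_p\to E$ be a continuous linear map and $(u_n)$ a weak$^*$ null sequence in $E'$ with $u_n(Te_n)\not\to0$. Then $E$ contains a complemented copy of $(c_0)_p$.
\end{lemma}

\begin{proof}
Put $a_{n,m}=u_n(Te_m)$. Each $u_n\circ T$ is a finite combination of coordinate functionals, so every row of this matrix has finitely many non-zero entries. Every column tends to $0$. Thus there are $\delta>0$ and $n_0<n_1<\cdots$ such that for all $k$
\[
|a_{n_k,n_k}|\geq\delta,\qquad a_{n_j,n_k}=0\ \text{ for }j<k,\qquad\sum_{j<k}|a_{n_k,n_j}|\leq\delta/2 .
\]
Define continuous linear maps $R\colon(c_0)_p\to(c_0)_p$ and $P\colon E\to(c_0)_p$ by
\[
Rz=\sum_kz(k)e_{n_k},\qquad(Py)(k)=u_{n_k}(y)/a_{n_k,n_k}.
\]
Then $PTR=\id+L$, where $L$ is given by a strictly lower triangular matrix and has norm at most $1/2$ on the Banach space $c_0$. Hence $\id+L$ is a bijection of $c_0$. The $k$-th coordinate of $(\id+L)^{-1}z$ depends only on $z(0),\ldots,z(k)$, so $(\id+L)^{-1}$ is continuous on $(c_0)_p$. For $J=TR(\id+L)^{-1}$ we have $PJ=\id$.
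\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a Tychonoff space and $E$ a locally convex space.
\begin{enumerate}
\item $C_p(X,E)$ contains a complemented copy of $(c_0)_p$ if and only if $C_p(X)$ contains such a copy, or $E$ contains such a copy, or $(X,E)$ admits an absolute JN-sequence.
\item $C_p(X,E)$ has the JNP if and only if $C_p(X)$ has the JNP, or $E$ has the JNP, or $(X,E)$ admits an absolute JN-sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
Both properties pass from complemented subspaces to the whole space, and $(c_0)_p$ has the JNP. Together with Proposition \ref{prop:suff} this gives sufficiency in (1) and (2). For necessity we may assume, by Theorem \ref{thm:scalar}, that $C_p(X)$ does not have the JNP, and also that $(X,E)$ admits no absolute JN-sequence.

(1) Let $J\colon(c_0)_p\to C_p(X,E)$ and $P\colon C_p(X,E)\to(c_0)_p$ be continuous linear maps with $PJ=\id$. Apply Lemma \ref{lem:dichotomy} to $f_n=Je_n$ and $\varphi_n(f)=(Pf)(n)$, and let $x$ be the resulting point. The map $Ta=(Ja)(x)$ and the functionals $u_n=\varphi_n^x$ satisfy the hypotheses of Lemma \ref{lem:factor}. So $E$ contains a complemented copy of $(c_0)_p$.

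(2) Let $(\varphi_n)$ and $(f_n)$ witness the JNP of $C_p(X,E)$, and let $x$ be given by Lemma \ref{lem:dichotomy}. Evaluation at $x$ is continuous, so $(f_n(x))$ is barrel-bounded in $E$. The weak$^*$ null sequence $(\varphi_n^x)$ does not tend to $0$ uniformly on it, so $E$ has the JNP.
\end{proof}

Comparing the two parts, and using Theorem \ref{thm:scalar} and Lemma \ref{lem:bounded}, we get two corollaries.

\begin{corollary}\label{cor:jnp}
$C_p(X,E)$ has the JNP if and only if $E$ has the JNP or $C_p(X,E)$ contains a complemented copy of $(c_0)_p$.
\end{corollary}

\begin{corollary}\label{cor:finite}
If all functionally bounded subsets of $X$ are finite, then $C_p(X,E)$ contains a complemented copy of $(c_0)_p$ if and only if $E$ does.
\end{corollary}

\begin{remark}
Theorem \ref{thm:old}(c) reflects the fact that $(X,C_p(Y))$ never admits an absolute JN-sequence. Suppose that $(\varphi_n)$ is a separated one, and let $D\subseteq Y$ be the union of the supports of all the measures $\varphi_n^x$. If $D$ is finite, testing on finitely many constant functions gives $\|\varphi_n\|_B\to0$, which is false. If $D$ is infinite, there are $n_0<n_1<\cdots$, points $x_k\in\supp(\varphi_{n_k})$ and functions $h_k\in C_p(Y)$ with disjoint cozero sets such that $\varphi_{n_k}^{x_k}(h_k)=1$. Then $h_k\to0$ in $C_p(Y)$, and \eqref{eq:glue} yields $f$ with $|\varphi_{n_k}|(f)\geq1$ for all $k$, again a contradiction.
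\end{remark}

\section{The Ces\`aro Josefson--Nissenzweig Property}\label{sec:cesaro}

We say that $E$ has \emph{the Ces\`aro JNP} if there are a sequence $(u_k)_{k\in\omega}$ in $E'$ and a bounded set $B\subseteq E$ such that $\|u_k\|_B=1$ for all $k$ and
\[
\frac1N\sum_{k<N}\|u_k\|_K\to0\quad\text{for every compact set }K\subseteq E.
\]
A block form is more convenient in proofs. \emph{A JN-array} for $E$ is a sequence of finite families $(v_i)_{i\in I_n}$, $n\in\omega$, in $E'$ such that
\[
\inf_n\sum_{i\in I_n}\|v_i\|_B>0\ \text{ for some bounded }B,\qquad\sum_{i\in I_n}\|v_i\|_K\to0\ \text{ for every compact }K.
\]
The array is \emph{strong} if the second condition holds for all functionally bounded sets $K\subseteq E$.

\begin{lemma}\label{lem:array}
$E$ has the Ces\`aro JNP if and only if it has a JN-array.
\end{lemma}

\begin{proof}
If $(u_k)$ witnesses the Ces\`aro JNP, then the families $(u_k/N)_{k<N}$, $N\geq1$, form a JN-array.

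Conversely, take a JN-array and put $\alpha_i=\|v_i\|_B$. After deleting terms and normalising we may assume that $\alpha_i>0$ and $\sum_{i\in I_n}\alpha_i=1$. Choose $N_n\geq\max_{i\in I_n}1/\alpha_i$. Let $W_n$ be a list in which $v_i/\alpha_i$ is repeated $\lceil N_n\alpha_i\rceil\leq2N_n\alpha_i$ times, for each $i\in I_n$. Its length $l_n$ is at least $N_n$. Hence, for a compact set $K$, the mean $m_n$ of $\|\cdot\|_K$ over $W_n$ satisfies $m_n\leq2\sum_{i\in I_n}\|v_i\|_K\to0$.

Let $(u_k)$ consist of $l_1$ copies of $W_0$, then $l_2$ copies of $W_1$, and so on. If the initial segment of length $N$ ends within a copy of $W_n$, $n\geq1$, then $N\geq l_n$. So for $r\leq n$ we have
\[
\frac1N\sum_{k<N}\|u_k\|_K\leq\frac1N\sum_{j<r}l_{j+1}l_jm_j+\sup_{j\geq r}m_j+m_n .
\]
It remains to let $N\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{lemma}\label{lem:place}
The pair $(X,E)$ admits an absolute JN-sequence in each of the following cases:
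\begin{enumerate}
\item $X$ has an infinite compact subset and $E$ has a JN-array;
\item $X$ has an infinite functionally bounded subset and $E$ has a strong JN-array.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the infinite subset in question, and take the index sets $I_n$ of the array disjoint. Choose distinct points $x_i\in A$, $i\in\bigcup_nI_n$, and put $\varphi_n=\sum_{i\in I_n}\delta_{x_i}\otimes v_i$. For $f\in C_p(X,E)$ we have $|\varphi_n|(f)\leq\sum_{i\in I_n}\|v_i\|_{f(A)}\to0$. So $(\varphi_n/\|\varphi_n\|_B)$ is an absolute JN-sequence.
\end{proof}

We can now identify all spaces $E$ for which the conclusion of Theorem \ref{thm:old}(a) holds.

\begin{theorem}\label{thm:cesaro}
For every locally convex space $E$ the following are equivalent:
\begin{enumerate}
\item $C_p(X,E)$ contains a complemented copy of $(c_0)_p$ whenever $X$ has an infinite compact subset;
\item $C_p(\beta\omega,E)$ contains a complemented copy of $(c_0)_p$;
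\item $E$ contains a complemented copy of $(c_0)_p$ or has the Ces\`aro JNP.
\end{enumerate}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(1) follows from Lemmas \ref{lem:array} and \ref{lem:place} and Theorem \ref{thm:main}, and (1)$\Rightarrow$(2) is trivial.

Assume (2), and assume that $E$ contains no complemented copy of $(c_0)_p$. Neither does $C_p(\beta\omega)$, so by Theorem \ref{thm:main} and Lemma \ref{lem:separated} there is a separated absolute JN-sequence $(\varphi_n)$ for $(\beta\omega,E)$, with neighbourhoods $U_x$. Let $K\subseteq E$ be compact and non-empty. For $x\in\supp(\varphi_n)$ choose $y_x\in K$ with $|\varphi_n^x(y_x)|=\|\varphi_n^x\|_K$. Take any map $\omega\to K$ equal to $y_x$ on $U_x\cap\omega$ for each $x$, and let $f\colon\beta\omega\to K$ be its continuous extension. Since $x$ lies in the closure of $U_x\cap\omega$, we have $f(x)=y_x$. Hence $\|\varphi_n\|_K=|\varphi_n|(f)\to0$. The families $(\varphi_n^x)_{x\in\supp(\varphi_n)}$ therefore form a JN-array, and Lemma \ref{lem:array} applies.
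\end{proof}

For barrelled spaces the first alternative in (3) does not occur.

\begin{lemma}\label{lem:barrelled}
If $E$ is barrelled, then neither $E$ nor $E_w$ contains a complemented copy of $(c_0)_p$.
\end{lemma}

\begin{proof}
Suppose that $J$ and $P$ witness the contrary for one of the two topologies, and put $u_n(y)=(Py)(n)$. The sequence $(u_n)$ is weak$^*$ null in $E'$, hence equicontinuous, so $u=\sum_n2^{-n}u_n\in E'$. But $u(Ja)=\sum_n2^{-n}a(n)$ is not a continuous function of $a\in(c_0)_p$.
\end{proof}

Next we determine the exact hypothesis on $X$ in Theorem \ref{thm:old}(a).

\begin{theorem}\label{thm:barrelled}
Let $E$ be a barrelled space with the JNP. Then $C_p(X,E)$ contains a complemented copy of $(c_0)_p$ if and only if $X$ has an infinite functionally bounded subset.
\end{theorem}

\begin{proof}
Necessity follows from Corollary \ref{cor:finite} and Lemma \ref{lem:barrelled}. For sufficiency, take a weak$^*$ null sequence $(u_n)$ and a bounded set $B$ with $\|u_n\|_B\geq1$. The sequence is equicontinuous, so it tends to $0$ uniformly on precompact sets, and in particular on functionally bounded ones. It is thus a strong JN-array with one-element families. Apply Lemma \ref{lem:place} and Proposition \ref{prop:suff}.
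\end{proof}

For metrisable spaces neither barrelledness nor completeness is needed.

\begin{theorem}\label{thm:metr}
Let $E$ be metrisable. Then $(X,E)$ admits an absolute JN-sequence if and only if $X$ has an infinite functionally bounded subset and $E$ has a bounded subset which is not precompact.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:bounded} and from Proposition \ref{prop:neg}, applied with an increasing sequence of seminorms defining the topology.

Conversely, under these assumptions the completion $\widehat E$ is a Fr\'echet space which is not Montel. By the theorem of Bonet, Lindstr\"om and Valdivia \cite{BLV}, such a space has the JNP. So there are an equicontinuous weak$^*$ null sequence $(u_n)$ in $\widehat E'$ and a bounded sequence $(z_n)$ in $\widehat E$ with $u_n(z_n)=1$. Choose $b_n\in E$ with $b_n-z_n\to0$. Then $(b_n)$ is bounded and $u_n(b_n)\to1$. As in the previous proof, a tail of $(u_n)$ is a strong JN-array for $E$, and Lemma \ref{lem:place} applies.
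\end{proof}

Combining this with Theorem \ref{thm:main} and Lemma \ref{lem:barrelled} gives the full answer for Fr\'echet spaces.

\begin{corollary}\label{cor:frechet}
Let $E$ be a Fr\'echet space. Then $C_p(X,E)$ contains a complemented copy of $(c_0)_p$ if and only if $C_p(X)$ does, or $X$ has an infinite functionally bounded subset and $E$ is not Montel.
\end{corollary}

The next corollary was obtained in \cite[Corollaries 6.6 and 6.9]{BKSo} for the Banach spaces $E=C(Y)$.

\begin{corollary}
Let $X$ be infinite and let $E$ be an infinite-dimensional normed space. Then $\R^\omega$ or $(c_0)_p$ is isomorphic to a complemented subspace of $C_p(X,E)$. Consequently, $C_p(X,E)$ is isomorphic to $C_p(X,E)\times\R$.
\end{corollary}

\begin{proof}
If $X$ is pseudocompact, use Theorem \ref{thm:metr} and Proposition \ref{prop:suff}. Otherwise $\R^\omega$ is well known to be complemented in $C_p(X)$. Each of $\R^\omega$ and $(c_0)_p$ is isomorphic to its product with $\R$.
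\end{proof}

\section{Complemented copies of $(c_0)_p$ in $C_p(X,E_w)$}\label{sec:weak}

We call $E$ \emph{a Namioka--Phelps space} if, for every countable bounded set $B\subseteq E$, every equicontinuous subset of $E'$ is separable in the seminorm $\|\cdot\|_B$; cf.\ \cite[Section 4]{KM}. For a Banach space this says that all separable subspaces have separable duals, that is, the space is Asplund. By the Hahn--Banach theorem, a Namioka--Phelps space contains no copy of $\ell_1$.

The tree in the next proof is built by the classical method of Stegall \cite{Ste}, in the simplified form of van Dulst and Namioka \cite{vDN}.

\begin{proposition}\label{prop:tree}
If $E$ is not a Namioka--Phelps space, then $E_w$ has a strong JN-array.
\end{proposition}

\begin{proof}
There are a continuous seminorm $p$ and a countable bounded symmetric set $B$ such that the weak$^*$ compact convex set $M=\{u\in E'\colon|u|\leq p\}$ is not $\|\cdot\|_B$-separable. Hence there are $\varepsilon>0$ and an uncountable set $Z\subseteq M$ with $\|u-v\|_B>3\varepsilon$ for distinct $u,v\in Z$. Give $Z$ the topology of pointwise convergence on $B$, which is separable and metrisable. After removing countably many points we may assume that $Z$ has no isolated points.

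We define non-empty open sets $W_s\subseteq Z$ for $s\in2^{<\omega}$, starting with $W_\emptyset=Z$. Given $W_s$, pick $u,v\in W_s$ and $b_s\in B$ with $u(b_s)-v(b_s)>3\varepsilon$, and let
\[
W_{s0}=\{w\in W_s\colon w(b_s)>u(b_s)-\varepsilon\},\qquad W_{s1}=\{w\in W_s\colon w(b_s)<v(b_s)+\varepsilon\}.
\]
Choose $w_t\in W_t$ for every $t$, fix a free ultrafilter $\mathcal U$ on $\omega$, and define $v_s\in M$ as the weak$^*$ limit
\[
v_s=\lim_{m\to\mathcal U}2^{|s|-m}\sum_{t\supseteq s,\ |t|=m}w_t .
\]
Then $v_s=\frac12(v_{s0}+v_{s1})$ and $(v_{s0}-v_{s1})(b_s)\geq\varepsilon$. So the functionals $d_s=2^{-|s|}(v_{s0}-v_{s1})$ satisfy $\sum_{|s|=n}\|d_s\|_B\geq\varepsilon$ for all $n$.

Let $K$ be functionally bounded in $E_w$. Let $Y$ be the completion of the normed space $E/\ker p$ and $q\colon E\to Y$ the canonical map. We identify $M$ with the unit ball of $Y'$. The set $q(K)$ is functionally bounded in $Y_w$, hence relatively weakly compact. By the Davis--Figiel--Johnson--Pe\l czy\'nski theorem \cite{DFJP}, it lies in the image of the unit ball of a reflexive Banach space $R$ under a bounded operator $T\colon R\to Y$.

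The functions $h_n(\sigma)=T'v_{\sigma\restriction n}$ form a uniformly bounded $R'$-valued martingale on $2^\omega$ with the usual product measure. Since $R'$ is reflexive, it has the Radon--Nikod\'ym property, so $(h_n)$ converges in the Bochner space $L_1(R')$; see \cite[Chapter V]{DU}. Therefore
\[
\sum_{|s|=n}\|d_s\|_K\leq2^{-n}\sum_{|s|=n}\|T'(v_{s0}-v_{s1})\|=2\|h_{n+1}-h_n\|_{L_1(R')}\to0 .
\]
Thus the families $(d_s)_{|s|=n}$ form a strong JN-array for $E_w$.
\end{proof}

\begin{theorem}\label{thm:weak}
Let $X$ be a Tychonoff space and $E$ a locally convex space.
\begin{enumerate}
\item If $X$ has an infinite functionally bounded subset and $E$ is not a Namioka--Phelps space, then $C_p(X,E_w)$ contains a complemented copy of $(c_0)_p$.
\item If $E$ is a Fr\'echet space, then $C_p(X,E_w)$ contains a complemented copy of $(c_0)_p$ if and only if $C_p(X)$ does or the hypotheses of (1) hold.
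\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{prop:tree}, Lemma \ref{lem:place} and Proposition \ref{prop:suff}. It also gives sufficiency in (2).

For necessity, by Theorem \ref{thm:main} and Lemmas \ref{lem:bounded} and \ref{lem:barrelled}, it is enough to show that $(X,E_w)$ admits no absolute JN-sequence when $E$ is a Fr\'echet Namioka--Phelps space. Let $B$ be a countable bounded subset of $E_w$. It is bounded in $E$. Since $E'$ is a countable union of equicontinuous sets, it contains a $\|\cdot\|_B$-dense sequence $(u_j)$. The seminorms $p_k=\max_{j\leq k}|u_j|$ are weakly continuous, and $B$ is totally bounded for each of them. By density, a sequence in $B-B$ on which every $u_j$ tends to $0$ is weakly null. So Proposition \ref{prop:neg} applies to $E_w$.
\end{proof}

\begin{corollary}\label{cor:asplund}
For a Banach space $E$ the following are equivalent:
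\begin{enumerate}
\item $E$ is not Asplund;
\item $C_p(X,E_w)$ contains a complemented copy of $(c_0)_p$ whenever $X$ has an infinite functionally bounded subset;
\item $C_p(\beta\omega,E_w)$ contains a complemented copy of $(c_0)_p$.
\end{enumerate}
\end{corollary}

\begin{remark}
The James tree space $JT$ is not Asplund and contains no copy of $\ell_1$ \cite{Jam}. It is therefore covered by Corollary \ref{cor:asplund} but not by Theorem \ref{thm:old}(b). Averaging is indispensable here: in the dual of a Banach space without copies of $\ell_1$, a sequence tending to $0$ uniformly on weakly compact sets is norm null \cite{Orn}.
\end{remark}

\section{Examples}\label{sec:examples}

Problem 6.10 of \cite{BKSo} asks whether the JNP of $C_p(X,E)$ yields a complemented copy of $(c_0)_p$ when $X$ has an infinite compact subset. By Corollary \ref{cor:jnp} and Theorem \ref{thm:barrelled} it does if $E$ is barrelled. In general it does not.

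\begin{example}
The space $E=(\ell_2)_w$ has the same dual and the same barrels as $\ell_2$, so $E$ and $C_p(\beta\omega,E)$ have the JNP. By Corollary \ref{cor:asplund}, $C_p(\beta\omega,E)$ contains no complemented copy of $(c_0)_p$.
\end{example}

Problem 4.8 of \cite{BKSo} asks whether the JNP of $C_p(X,E)$ implies that of $C_p(X)$ or of $E$. For Fr\'echet spaces $E$ it does, by Theorems \ref{thm:main} and \ref{thm:metr} and \cite{BLV}. For normed spaces it does not.

\begin{example}
Let $E=c_{00}$ with the supremum norm. By Theorems \ref{thm:main} and \ref{thm:metr}, $C_p(\beta\omega,E)$ has the JNP, while $C_p(\beta\omega)$ does not. Suppose that $B\subseteq E$ contains vectors $b_k$ with $b_k(n_k)\neq0$, where $n_0<n_1<\cdots$. Then $B$ is not absorbed by the barrel $\{y\colon|y(n_k)|\leq|b_k(n_k)|/(k+1)\text{ for all }k\}$. Hence barrel-bounded sets are finite-dimensional, and $E$ does not have the JNP.
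\end{example}

To obtain barrelled examples we enlarge a given space to a Baire space while adding essentially no bounded sets. The construction is in the spirit of the non-complete Montel spaces of Amemiya and K\=omura \cite{AK}.

\begin{lemma}\label{lem:hull}
Let $Z$ be a product of Banach spaces and $F$ a linear subspace of $Z$. There are a set $I$ and a Baire, hence barrelled, linear subspace $E$ of $Z\times\R^I$ containing $F\times\{0\}$ such that:
\begin{enumerate}[(a)]
\item for every countable $I_0\subseteq I$, the natural projection maps $E$ onto $Z\times\R^{I_0}$;
\item for every bounded $B\subseteq E$ there is a continuous linear map $\rho\colon E\to E$ of finite rank with $(\id-\rho)(B)\subseteq F\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find sets $A$ and $I$, a matrix $m\colon A\times I\to\R$ and vectors $z_a\in Z$, $a\in A$, such that:
\begin{enumerate}[(i)]
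\item for all $z\in Z$, countable $I_0\subseteq I$ and $g\in\R^{I_0}$, there is $a\in A$ with $z_a=z$ and $m(a,\cdot)\restriction I_0=g$;
\item for all countable $A_0\subseteq A$ and $g\in\R^{A_0}$, there is $i\in I$ with $m(\cdot,i)\restriction A_0=g$.
\end{enumerate}
Start with the empty matrix and enlarge it in $\omega_1$ steps, taking unions at limit steps. At a successor step add one new row for each triple $(z,I_0,g)$ in which $I_0$ consists of old columns, and one new column for each pair $(A_0,g)$ in which $A_0$ consists of old rows. Define them as (i) and (ii) require, and set all other new entries equal to $0$. Every countable set of rows or columns is present at some step, so (i) and (ii) hold in the end.

Let $E$ be the linear span of $F\times\{0\}$ and the vectors $(z_a,m(a,\cdot))$, $a\in A$. Then (i) gives (a). By (a), $E$ meets every non-empty $G_\delta$-subset of $Z\times\R^I$. The latter is a product of completely metrisable spaces, so it is Baire, and hence so is $E$.

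Let $\pi\colon E\to\R^I$ be the projection. By (ii) the rows of $m$ are linearly independent, so $\ker\pi=F\times\{0\}$. Again by (ii), every linear functional on a countable-dimensional subspace of $\pi(E)$ is the restriction of a coordinate functional. It follows that no linearly independent sequence in $\pi(E)$ is bounded. Thus, if $B\subseteq E$ is bounded, the span $V$ of $\pi(B)$ is finite-dimensional. Take a continuous linear projection $r\colon\R^I\to V$ and a linear map $\sigma\colon V\to E$ with $\pi\sigma=\id_V$. Then $\rho=\sigma r\pi$ satisfies (b).
\end{proof}

The next theorem shows that the JNP is not necessary in Theorem \ref{thm:old}(a), and that \cite[Problem 4.8]{BKSo} has a negative answer for barrelled spaces too. The averages over signs come from \cite{KSZproc}; see also \cite{KS}.

\begin{theorem}\label{thm:noJNP}
There is a barrelled space $E$ which has the Ces\`aro JNP but not the JNP. Thus $C_p(\beta\omega,E)$ contains a complemented copy of $(c_0)_p$, although neither $C_p(\beta\omega)$ nor $E$ has the JNP.
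\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:hull} to $Z=\ell_\infty$ and $F=c_0$. Let $(u_n)$ be weak$^*$ null in $E'$, and extend each $u_n$ continuously to $\ell_\infty\times\R^I$. Together the extensions involve only countably many coordinates from $I$, so (a) gives $u_n(z,0)\to0$ for all $z\in\ell_\infty$. By Phillips's lemma \cite[Chapter VII]{Die}, $\sum_k|u_n(e_k,0)|\to0$. Hence $u_n\to0$ uniformly on bounded subsets of $c_0\times\{0\}$. The same is true on finite-dimensional bounded sets, and so by (b) on all bounded subsets of $E$. Thus $E$ does not have the JNP.

For $n\geq1$ and $\theta\in\{-1,1\}^n$ define $v_\theta\in E'$ by
\[
v_\theta(z,g)=\frac1{n2^n}\sum_{k<n}\theta_kz(k).
\]
If $B$ is the unit ball of $c_0\times\{0\}$, then $\sum_\theta\|v_\theta\|_B=1$. The Cauchy--Schwarz inequality and the orthogonality of the signs give $\sum_\theta|v_\theta(z,g)|\leq\|z\|_\infty/\sqrt n$. Let $K\subseteq E$ be compact, let $\eta>0$, and let $N$ be a finite $\eta$-net of the projection of $K$ to $\ell_\infty$. Then
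\[
\sum_{\theta\in\{-1,1\}^n}\|v_\theta\|_K\leq\eta+\frac1{\sqrt n}\sum_{z\in N}\|z\|_\infty .
\]
So these families form a JN-array. Apply Lemma \ref{lem:array} and Theorem \ref{thm:cesaro}.
\end{proof}

In Corollary \ref{cor:frechet} and Theorem \ref{thm:weak}(2), all infinite compact spaces $X$ for which $C_p(X)$ lacks the JNP behave alike. We finish by showing that this fails for general $E$. Haydon \cite{Hay} constructed, in ZFC, an infinite compact space $H$ such that $C(H)$ is a Grothendieck space with no subspace isomorphic to $\ell_\infty$. In particular, $C_p(H)$ does not have the JNP.

\begin{theorem}\label{thm:montel}
There is a Montel space $E$ such that $C_p(H,E)$ contains a complemented copy of $(c_0)_p$ and $C_p(\beta\omega,E)$ does not.
\end{theorem}

\begin{proof}
Let $\Gamma=\{(n,i)\colon i<n<\omega\}$. For $y\in\R^\Gamma$ and $n\geq1$ put $m_n(y)=\frac1n\sum_{i<n}|y(n,i)|$. Let $G$ be the Banach space of all $y$ with $m_n(y)\to0$, normed by $\sup_nm_n(y)$. Put $Z=G\times\R^{\ell_\infty(\Gamma)}$ and define
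\[
\iota\colon\ell_\infty(\Gamma)'\to Z,\qquad\iota\mu=\big((\mu(e_\gamma))_{\gamma\in\Gamma},\ (\mu(a))_{a\in\ell_\infty(\Gamma)}\big).
\]
The value of $m_n$ on the first component is at most $\|\mu\|/n$. Hence $\iota$ is well defined and weak$^*$ continuous on balls, and so it maps closed balls onto compact sets. Let $F$ be the range of $\iota$ and let $E$ be given by Lemma \ref{lem:hull}.

By the uniform boundedness principle, each bounded subset of $F$ lies in the image of a ball. Together with (b), this shows that bounded subsets of $E$ are relatively compact. As $E$ is barrelled, it is a Montel space. It does not have the Ces\`aro JNP, as one sees by taking $K=\overline B$ in the definition. By Lemma \ref{lem:barrelled} and Theorem \ref{thm:cesaro}, $C_p(\beta\omega,E)$ contains no complemented copy of $(c_0)_p$.

For $\gamma\in\Gamma$ let $u_\gamma\in E'$ be the $\gamma$-th coordinate of the $G$-component. Choose distinct points $x_\gamma\in H$ and put
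\[
\varphi_n=\frac1n\sum_{i<n}\delta_{x_{(n,i)}}\otimes u_{(n,i)},\qquad n\geq1 .
\]
If $B\subseteq F\times\{0\}$ corresponds to the unit ball of $\ell_\infty(\Gamma)'$, then $\|\varphi_n\|_B=1$. By Proposition \ref{prop:suff} it remains to show that $|\varphi_n|(f)\to0$ for each $f\in C_p(H,E)$.

Take $\rho$ as in (b) for the bounded set $f(H)$. The function $\rho f$ is a finite sum $\sum_jh_jw_j$ with $h_j\in C(H)$ and $w_j\in E$. If $y_j$ is the $G$-component of $w_j$, then
\[
|\varphi_n|(\rho f)\leq\sum_j\|h_j\|_\infty m_n(y_j)\to0.
\]
Next, $f(x)-\rho f(x)=(\iota\mu_x,0)$, where $x\mapsto\mu_x$ is weak$^*$ continuous and hence norm bounded on $H$. So $(Ta)(x)=\mu_x(a)$ defines a bounded operator $T\colon\ell_\infty(\Gamma)\to C(H)$. By a theorem of Rosenthal \cite[Section 1]{Ros}, if $\|Te_\gamma\|\geq\delta>0$ for infinitely many $\gamma$, then $T$ is an isomorphism on a copy of $\ell_\infty$. The choice of $H$ excludes this, and therefore
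\[
|\varphi_n|(f-\rho f)\leq\max_{i<n}\|Te_{(n,i)}\|\to0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:nosplit}
There are no classes $\mathcal P$ of compact spaces and $\mathcal Q$ of barrelled spaces with the following property: for all compact $X$ and barrelled $E$, the space $C_p(X,E)$ contains a complemented copy of $(c_0)_p$ if and only if $C_p(X)$ does, or $E$ does, or both $X\in\mathcal P$ and $E\in\mathcal Q$.
\end{corollary}

\begin{proof}
Let $E$ be the space from Theorem \ref{thm:montel}. None of $C_p(\beta\omega)$, $C_p(H)$, $\ell_2$ and $E$ contains a complemented copy of $(c_0)_p$. Since $C_p(\beta\omega,\ell_2)$ and $C_p(H,E)$ do, we would have $\beta\omega\in\mathcal P$ and $E\in\mathcal Q$. Then $C_p(\beta\omega,E)$ would contain such a copy, contrary to Theorem \ref{thm:montel}.
\end{proof}

\end{document}
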